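# Absence of non self-similar blow-up below the Joseph–Lundgren exponent for the heat equation with nonlinear boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat equation on a half space with boundary flux $u^q$ has type II blow-up solutions when $q$ is supercritical in the sense of Joseph–Lundgren (JL). We treat the opposite range. For every Sobolev supercritical and JL-subcritical $q$, axially symmetric solutions which decrease away from the axis blow up at the self-similar rate. A condition at spatial infinity is imposed when $q$ is not an integer. The proof uses no intersection number. It also gives the type I estimate for a class of non radial solutions of the supercritical Fujita equation.

## 1 Introduction

We consider nonnegative solutions of
$$u_t=\Delta u\ \text{ in }\mathbb R^n_+\times(0,T),\qquad -\partial_{x_n}u=u^q\ \text{ on }\partial\mathbb R^n_+\times(0,T),\qquad u(\cdot,0)=u_0,\tag{1.1}$$
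where $n\ge3$, $x=(x',x_n)$, and $u_0$ is bounded and continuous. Blow-up at $T<\infty$ is of *type I* if
$$\sup_{0<t<T}(T-t)^{1/(2(q-1))}\|u(t)\|_\infty<\infty,\tag{1.2}$$
and of *type II* otherwise. For type I estimates in the range $q<q_S=n/(n-2)$, see [CF, Q2].

Harada [H1] raised the question of (1.2) for $q\ge q_S$. He constructed axially symmetric type II solutions when $q$ is JL-supercritical, that is, when the singular stationary solution is strictly stable. An exponent $q>q_S$ is *JL-subcritical* when that solution is unstable. With $m=1/(q-1)$ this means
$$\frac{\Gamma(\frac{m+3}2)\Gamma(\frac{n-1-m}2)}{\Gamma(\frac{m+2}2)\Gamma(\frac{n-2-m}2)}>\frac{\Gamma(\frac n4)^2}{\Gamma(\frac{n-2}4)^2}.$$
The left side is log-concave in $m$. Checking $m=0$ and $m=(n-2)/2$ shows that every $q>q_S$ is JL-subcritical if $n\le9$.

The model for this question is the Fujita equation
$$u_t=\Delta u+u^q\quad\text{in }\mathbb R^n\times(0,T).\tag{1.3}$$
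Herrero and Velázquez [HV] found type II solutions above the JL exponent. Matano and Merle [MM] excluded radial ones between the Sobolev and JL exponents (see also [Mi]). Their proof counts intersections in one space variable. That tool is unavailable for (1.1), even under axial symmetry, and for non radial solutions of (1.3).

For the latter, type I is known for solutions increasing in time on convex domains [FM]. On the other hand, positive type II solutions exist for certain $q\ge(n+1)/(n-3)$ below the JL exponent [DMW, DMWZ]. They exist for every supercritical $q$ if blow-up at spatial infinity is allowed [QS].

We impose the following condition.

**(A)** Either $q$ is an integer, or $C^{-1}\le u_0(x)e^{\phi(|x|)}\le C$ for some Lipschitz function $\phi$ on $[0,\infty)$.

The second alternative covers data comparable to $(1+|x|)^{-\beta}$ or $e^{-\beta|x|}$ with $\beta\ge0$.

**Theorem 1.1.** *Let $q>q_S$ be JL-subcritical. Let $u_0=u_0(|x'|,x_n)\ge0$ be nonincreasing in $|x'|$, and assume (A). If the solution of (1.1) blows up at $T<\infty$, then (1.2) holds.*

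**Theorem 1.2.** *Let $\frac{n+2}{n-2}<q<\frac{n+1}{n-3}$, where the upper bound is $\infty$ if $n=3$. Let $u_0\ge0$ be bounded, continuous, even in each $x_i$ and nonincreasing in each $|x_i|$, and assume (A). If the solution of (1.3) blows up at $T<\infty$, then $\|u(t)\|_\infty\le C(T-t)^{-1/(q-1)}$.*

**Remark 1.1.** Theorem 1.1 covers every $q>q_S$ left by [H1] except the JL-critical case. The solutions of [H1] are axially symmetric, but their monotonicity in $|x'|$ is not asserted there. Condition (A) serves only to obtain analyticity in time far from the origin.

Our idea is as follows. A type II solution must approach the singular stationary solution $U$, with a regular stationary solution in a core of size $\lambda\ll\sqrt{T-t}$. Below the JL exponent, the tail of this core oscillates about $U$ with a complex amplitude proportional to $\lambda^{\kappa-i\omega}$, where $\kappa,\omega>0$. Hence the amplitude turns in a definite direction as the core shrinks. We show that the heat equation outside the core favours the opposite direction.

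The main difficulty is that the higher angular modes may be far larger than this amplitude, which may even vanish to infinite order at $T$. We remove them by comparison functions which are holomorphic in time.

Section 2 fixes notation, and Sections 3 and 4 treat stationary and linearized problems. Section 5 proves convergence to $U$. Section 6 constructs the comparison functions, Section 7 estimates the amplitude, and Section 8 completes the proof. The Appendix contains a monotonicity property of stationary solutions.

## 2 Notations

We extend solutions of (1.1) evenly in $x_n$. Both problems then read
$$u_t-\Delta u=u^q\mu\quad\text{in }\mathbb R^n.\tag{2.1}$$
For (1.1), $\mu$ is twice the surface measure on $\{x_n=0\}$ and we put $d=1$; smoothness is meant on each closed half space. For (1.3), $\mu=dx$ and $d=2$. Put
$$m=\frac d{q-1},\qquad h=\frac{n-2}2,\qquad\kappa=h-m>0,\qquad r=|x|,\qquad\xi=|x'|.$$
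Rescaling means passing to $\ell^mu(\ell x,t_0+\ell^2t)$.

**Definition 2.1.** A function is *symmetric* if it depends only on $(\xi,|x_n|)$ when $d=1$, or is even in each variable when $d=2$. It is *admissible* if it is also nonnegative and has the monotonicity in the corresponding theorem.

Admissibility is preserved by (2.1). Functions and sources below are symmetric unless their definition shows otherwise. We write
$$\Omega_R=\{R/2<r<R\},\qquad [z]_R^2=\int_{\Omega_R}\bigl(|\nabla z|^2+r^{-2}z^2\bigr)dx.$$

The function $w(y,s)=e^{-ms/2}u(e^{-s/2}y,T-e^{-s})$ solves
$$w_s=\Delta w-\tfrac y2\cdot\nabla w-\tfrac m2w+w^q\mu.\tag{2.2}$$
Let $\rho=e^{-|y|^2/4}$, and let $\|\cdot\|_\rho$ be the norm of $L^2(\rho\,dy)$. The Giga–Kohn energy [GK]
$$E[w]=\int\Bigl(\tfrac12|\nabla w|^2+\tfrac m4w^2\Bigr)\rho\,dy-\frac1{q+1}\int w^{q+1}\rho\,d\mu$$
satisfies $\frac d{ds}E=-\|w_s\|_\rho^2$. It is positive on nonzero stationary solutions. The quantity $E(u;t_0,\ell)=E[\ell^mu(\ell\,\cdot,t_0-\ell^2)]$ is nondecreasing in $\ell$.

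We also use a standard consequence of Gaussian bounds. If $|z_t-\Delta z|\le\Lambda|z|\mu$ in $B_R(x_0)\times(0,1)$, with $R\ge1$ and $\Lambda$ bounded, then
$$|z(x_0,t)|\le(1+C\Lambda)\sup|z(\cdot,0)|+Ce^{-cR^2}\sup|z|.\tag{2.3}$$

## 3 Preliminaries

### 3.1 The singular stationary solution

There is exactly one positive symmetric stationary solution of the form $U=r^{-m}V(x/r)$. For $d=1$, $V$ solves a linear ODE in the polar angle, and the boundary condition fixes its size. For $d=2$, $V$ is constant by [BV, Theorem 6.1]. That theorem applies because $q<\frac{n+1}{n-3}$ and $(q-1)m(n-2-m)<n-1$.

Let $\mathcal L=\Delta+qU^{q-1}\mu$. There is an orthonormal basis $e_1>0,e_2,\dots$ of symmetric functions on the sphere such that
$$\mathcal L(r^{-h}Y(r)e_j)=r^{-h}\bigl(Y''+r^{-1}Y'-\nu_j^2r^{-2}Y\bigr)e_j,\qquad \nu_1^2<\nu_2^2\le\cdots.$$

For $d=1$, JL-subcriticality gives $\nu_1^2<0$ ([H2]; see [H1, Lemma 3.4]). The second angular Robin eigenvalue exceeds the first Dirichlet eigenvalue $n-1$, so $\nu_2>h+1$.

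For $d=2$ we have $\kappa<1/2$, $\nu_1^2=(1-\kappa)^2-(n-1)$ and $\nu_2^2=(1-\kappa)^2+n+1$.

In both cases we write $\nu_1=i\omega$ with $\omega>0$. We fix $\nu\in(\kappa+1,\nu_2)$, with $\nu>h+1$ if $d=1$.

Define
$$\mathcal N(z)=(U+z)^q-U^q-qU^{q-1}z,\qquad \mathcal N_\psi(z)=\mathcal N(\psi+z)-\mathcal N(\psi),$$
$$\mathcal F_\psi(z)=\int_0^z\mathcal N_\psi,\qquad\mathcal C_\psi(z)=2\mathcal F_\psi(z)-z\mathcal N_\psi(z).$$
The *amplitude* of a measure $f$ is
$$a[f]=\int r^{-h-i\omega}e_1\,df .$$
Suppose that $-\mathcal Lz=f$, $|z|\le Cr^{-m}$ and $\int r^{-h}d|f|<\infty$ in a punctured ball. Let $r^{-h}Y(r)$ be the $e_1$-component of $z$. Since $Y(0+)=0$, variation of constants gives
$$a[1_{B_r}f]=-r^{-i\omega}(rY'+i\omega Y).\tag{3.1}$$

Let $\mathcal Q$ be the set of admissible stationary solutions $Q$ of (2.1) in $\mathbb R^n\setminus\{0\}$ with $Q\le Cr^{-m}$ and $Q/U\to1$ at infinity.

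**Lemma 3.1.** *(i) Let $0\le W\le Cr^{-m}$ be a stationary solution of (2.1) or (2.2) in a punctured ball. Then either $W$ is bounded or $W=U+O(r^{\nu-h})$ at $0$.*

*(ii) Every $Q\in\mathcal Q\setminus\{U\}$ is bounded. With $a_Q=a[\mathcal N(Q-U)\mu]$, it satisfies*
$$Q=U-\omega^{-1}\operatorname{Im}(a_Qr^{i\omega})\,r^{-h}e_1+o(r^{-h})\qquad(r\to\infty).$$
*If $a_Q=0$, then $Q-U=O(r^{-h-\nu})$. These expansions can be differentiated.*

*Proof.* In the variable $\log r$, the bounded function $\varphi=r^mW$ solves
$$\varphi''+(2\kappa-\iota r^2/2)\varphi'+\Delta_S\varphi-m(n-2-m)\varphi+\varphi^q\mu_S=0.$$
Here $\iota\in\{0,1\}$ and $\mu_S$ is the angular part of $\mu$. Multiplication by $\varphi'$ gives a Lyapunov function. So $\varphi$ tends to $0$ or $V$ as $r\to0$. For $Q\in\mathcal Q$, equal limits at both ends force $\varphi'\equiv0$.

The exponent $-m$ lies strictly between the indicial roots $2-n$ and $0$ of $\Delta$. It also lies strictly between the real parts $-h$ and $-h+\nu_2$ of consecutive indicial roots of $\mathcal L$. Thus both equilibria are hyperbolic. Expansion in angular eigenfunctions and iterated variation of constants give the stated rates. The coefficient in (ii) comes from (3.1). ∎

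### 3.2 Regular stationary solutions

The next lemma adapts the Hamiltonian argument of Cabré–Sire [CS] and Frank–Lenzmann–Silvestre [FLS].

**Lemma 3.2.** *Let $\zeta(\xi,x_n)$ be smooth on $\overline{\mathbb R^n_+}\setminus\{0\}$, with $|\zeta|+r|\nabla\zeta|\le Cr$ near $0$. Suppose $-\zeta_{x_n}=P(\xi)\zeta$ on $x_n=0$, where $P$ is smooth, nonincreasing and $0\le P\le C(1+\xi^{-1})$. Then $\zeta\equiv0$ in each of the following cases:*

*(a) $\Delta\zeta=0$, and $|\zeta|+r|\nabla\zeta|\to0$ at infinity;*

*(b) $\Delta\zeta-\frac x2\cdot\nabla\zeta=c\zeta$ with $c>\frac12$, and $\zeta,\nabla\zeta$ have polynomial growth.*

*Proof.* (a) Put $H(\xi)=\int_0^\infty(\zeta_\xi^2-\zeta_{x_n}^2)\,dx_n+P\zeta(\xi,0)^2$. Integration by parts gives
$$H'=-\frac{2(n-2)}\xi\int_0^\infty\zeta_\xi^2\,dx_n+P'\zeta(\xi,0)^2\le0.$$
Since $\zeta_\xi=0$ on the axis, $H(0+)\le0$. Also $H(\infty)=0$. Hence $\zeta_\xi\equiv0$, and so $\zeta\equiv0$.

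(b) Let $b=(n-2)/\xi-\xi/2$, and let $g$ be the regular solution of $g''+bg'=cg$ with $g(0)=1$. Then $y=g'/g>0$ satisfies $y'=c-y^2-by$. At a first zero of $y+b/2$ we would have $b<0$, and hence $y'=c+b^2/4>\frac12>-b'/2$. This is impossible. So $b+2y>0$, and $g\ge c_1\xi^{-h}e^{\xi^2/8}$ for large $\xi$.

The function $\eta=\zeta/g$ solves
$$\eta_{\xi\xi}+(b+2y)\eta_\xi+\eta_{x_nx_n}-\tfrac{x_n}2\eta_{x_n}=0.$$
The argument of (a) now applies to $\eta$ with the measure $e^{-x_n^2/4}dx_n$. ∎

**Proposition 3.1.** *There is a logarithmic spiral $\mathcal S=\{c_*\lambda^{\kappa-i\omega}:\lambda\ge0\}$, $|c_*|=1$, such that every $Q\in\mathcal Q$ satisfies*
$$a_Q\in\mathcal S,\qquad\int r^{-h}\mathcal N(Q-U)\,d\mu\le C|a_Q|,\qquad\int\mathcal C_0(Q-U)\,d\mu=\frac{|a_Q|^2}{2\kappa}.$$
*In particular, $a_Q=0$ only if $Q=U$.*

*Proof.* The function $Q_\lambda=\lambda^{-m}Q(\cdot/\lambda)$ has amplitude $\lambda^{\kappa-i\omega}a_Q$. For the first two claims it is therefore enough to show that a bounded $Q\in\mathcal Q$ is determined by $Q(0)$ and has $a_Q\ne0$.

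Let $d=2$. In our range of $q$, positive entire solutions with $Q\le Cr^{-m}$ are radial [Z]. This gives uniqueness. If $a_Q=0$, then (3.1) and Gronwall's inequality from infinity give $Q=U$, which is false.

Let $d=1$. If $Q(0)=\tilde Q(0)$, apply Lemma 3.2(a) to $Q-\tilde Q$ with $P=q\int_0^1(\theta Q+(1-\theta)\tilde Q)^{q-1}d\theta$. This gives uniqueness.

Suppose next that $a_Q=0$. The Kelvin transform of $\zeta=mQ+x\cdot\nabla Q$ is then $O(r^{\nu-h})$ at $0$ and $O(r^{2-n})$ at infinity. Its boundary potential is $q\xi^{-2}Q(1/\xi,0)^{q-1}$, which is nonincreasing by Lemma A.1. Lemma 3.2(a) gives $\zeta\equiv0$, contradicting $\zeta(0)>0$.

For the last claim, let $z=Q-U$ and $\dot z=\partial_\lambda Q_\lambda|_{\lambda=1}$. The integral of $\mathcal C_0(Q_\lambda-U)$ is proportional to $\lambda^{2\kappa}$. Differentiation, Green's formula and Lemma 3.1 give
$$2\kappa\int\mathcal C_0(z)\,d\mu=\int\bigl(\mathcal N(z)-z\mathcal N'(z)\bigr)\dot z\,d\mu=\lim_{R\to\infty}\int_{\partial B_R}(z\dot z_r-\dot zz_r)=|a_Q|^2.\qquad∎$$

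### 3.3 Singular self-similar solutions

**Proposition 3.2.** *An unbounded admissible stationary solution $W\le C(1+r^{-m})$ of (2.2) equals $U$.*

*Proof.* By Lemma 3.1, $W=U+O(r^{\nu-h})$ at $0$. If $d=1$, apply Lemma 3.2(b) to $mW+y\cdot\nabla W$ with $c=1+m/2$. It shows that $W$ is homogeneous, so $W=U$.

Let $d=2$ and $L=\Delta-\frac y2\cdot\nabla-\frac m2+qW^{q-1}$. In the quadrant $\{y_1,y_2>0\}$ the derivatives $W_1,W_2$ are negative, and
$$LW_1=\tfrac12W_1,\qquad(1-L)W_{12}=q(q-1)W^{q-2}W_1W_2\ge0.$$
The positive solution $-W_1$ shows that $(Lf,f)_\rho\le\frac12\|f\|_\rho^2$ for $f$ vanishing on the boundary of the quadrant and near $0$. By oddness and the expansion at $0$, we have $W_{12}>0$ near $0$ in the quadrant. Testing with the negative part of $W_{12}$ gives $W_{12}\ge0$. Cutoff errors at infinity vanish because the derivatives of $W$ are bounded there.

Hence $S=-y_2W_1>0$ satisfies $LS=-2W_{12}\le0$. The function $Z=y_1W_2-y_2W_1$ solves $LZ=0$, vanishes on the boundary, and is $o(S)$ at $0$. For the subsolution $f=(\pm Z-\varepsilon S)_+$ and cutoffs $\chi\uparrow1$, we obtain
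$$\int S^2|\nabla(\chi f/S)|^2\rho\le\int f^2|\nabla\chi|^2\rho\to0.$$
Since $f=0$ near $0$, we get $f\equiv0$, and hence $Z=0$.

The same holds for every pair of coordinates, so $W$ is radial. Then (3.1) and Gronwall's inequality from $0$ give $W=U$. ∎

## 4 Linearized problems around the singular solution

### 4.1 An elliptic estimate

**Lemma 4.1.** *Fix $C_0,\delta>0$. In $B_1\setminus\{0\}$, let $U+\psi+z\le C_0r^{-m}$ be admissible, and suppose*
$$|\psi|\le\varepsilon r^{\delta-m},\qquad-\mathcal Lz=\mathcal N_\psi(z)\mu+F.$$
*Put $N=[z]_1+\|F\|_{L^2(B_1)}$, $M=\sup_{R\le1}[z]_R$ and $a=a[1_{B_1}\mathcal N_\psi(z)\mu]$. If $\varepsilon$ is small, then*
$$M\le CN,\qquad\int_{B_1}r^{-h}|\mathcal N_\psi(z)|\,d\mu\le CM,\qquad\int_{B_1}|\mathcal C_\psi(z)|\,d\mu\le CM^2.\tag{4.1}$$
*As $\varepsilon+N\to0$ we have, for each fixed $R>0$,*
$$\begin{gathered}\operatorname{dist}(a,\mathcal S)+\int_{B_1\setminus B_R}r^{-h}|\mathcal N_\psi(z)|\,d\mu=o(N),\\ \int_{B_1}r^{-h}|\mathcal N_\psi(z)|\,d\mu\le C|a|+o(N),\qquad\int_{B_1}\mathcal C_\psi(z)\,d\mu=\frac{|a|^2}{2\kappa}+o(N^2).\end{gathered}\tag{4.2}$$

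*Proof.* We have $|z|\le CU$ and
$$|\mathcal N_\psi(z)|\le CU^{q-2}z^2+C\varepsilon r^{\delta-d}|z|,\qquad|\mathcal C_\psi(z)|\le CU^{q-2}|z|^3.$$
Let $s_R=R^{d/2}\|\mathcal N_\psi(z)\|_{L^2(\Omega_R,\mu)}$. The Sobolev or trace inequality gives $\theta>0$ such that, whenever $\lambda^\kappa\ge M$,
$$s_R\le C\lambda^\kappa\Bigl(\min\bigl(\tfrac R\lambda,\tfrac\lambda R\bigr)^\theta+\varepsilon R^\delta\Bigr),\qquad\int_{\Omega_R}|\mathcal C_\psi(z)|\,d\mu\le C\lambda^{2\kappa}\min\bigl(\tfrac R\lambda,\tfrac\lambda R\bigr)^\theta.\tag{4.3}$$
Summing over dyadic $R$ proves the last two bounds in (4.1).

We estimate the first mode by (3.1). On the other modes the operator is coercive in the variable $\log r$, since $\nu_2>0$. This yields
$$M\le C\Bigl(N+\sum_Rs_R\Bigr).\tag{4.4}$$
Caccioppoli's inequality also gives $[z]_R\le C(R^\kappa+RN)$ for $R\le1/2$. Hence a failure of $M\le CN$ would occur along a sequence with $\varepsilon+N\to0$.

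Consider any sequence with $\varepsilon+N\to0$. Every limit of $z$ vanishes on $\Omega_1$, and so vanishes identically by unique continuation. Thus $M\to0$.

Put $\lambda^\kappa=M+N$ and rescale by $\lambda$. The rescaled $F$ has $L^2$ norm at most $\lambda$, and the rescaled $z$ has all shell norms at most $1$. So a subsequence of the rescaled functions $U+\psi+z$ converges to some $Q\in\mathcal Q$. By (4.3), dominated convergence applies to the integrals in (4.2). In particular,
$$a=\lambda^{\kappa-i\omega}(a_Q+o(1)).$$

On the other hand, (3.1) at a suitable $r\in(1/2,1)$ gives $|a|\le CN+o(\lambda^\kappa)$. If $N=o(M)$, then $a_Q=0$, so $Q=U$ and $\sum s_R=o(M)$. This contradicts (4.4). Therefore $M\le CN$, and (4.2) follows from Proposition 3.1. ∎

### 4.2 A representation formula

The operator $\mathcal L$ is not bounded above. Instead of a heat semigroup, we use a left inverse of $\partial_t-\mathcal L$ together with one solvability condition. Fix
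$$\epsilon=\min\{\omega/(8\kappa),\,1/100\},\qquad\Sigma=\{t\in\mathbb C:\operatorname{Re}t>\epsilon|\operatorname{Im}t|\}.$$
A *source* is a measure $\mathfrak f(t)=f\mu+g\,dx$ which vanishes for large negative $t$ and satisfies $|f|+|g|\le C(1+r^{-m-d})$. The symbol $*$ denotes convolution over past times, combined with integration in $y$ where that variable is present.

**Lemma 4.2.** *There are kernels $\Theta(x,y,t)$, $K(y,t)$ and $\Xi(r,t)$, holomorphic for $\operatorname{Re}t>0$, real for $t>0$, and parabolically homogeneous of degrees $-n$, $-h$ and $-2$, with the following properties.*

*(i) Let $t\in\Sigma$, $|t|=1$ and $r'=|y|$. Then*
$$|\Theta|\le C\min(r,1)^\nu\Bigl(\frac{(rr')^{-h}}{1+r}e^{-c|r-r'|}+\langle e^{-c|x-y|}\rangle\Bigr),$$
$$|K|\le Cr'^{-h}e^{-cr'},\qquad|\Xi|\le C\min(r,r^{-1})^2.$$
*Here $\langle\cdot\rangle$ is the mean over the symmetry orbit of $y$. For $t>0$ and a constant $c_0\ne0$,*
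$$K=r'^{-h}e_1\bigl(\operatorname{Re}(c_0r'^{-i\omega}t^{i\omega/2})+O(r'^2/t)\bigr).\tag{4.5}$$

*(ii) For every source,*
$$(\partial_t-\mathcal L)(\Theta*\mathfrak f)=\mathfrak f-r^{-h}e_1\,\partial_t^2\bigl(\Xi*(K*\mathfrak f)\bigr)\quad\text{in }x\ne0.$$

*(iii) Suppose $|v|\le C(1+r^{-m})$, $v=0$ for large negative $t$, and $(\partial_t-\mathcal L)v=\mathfrak f$ is a source. Then $v=\Theta*\mathfrak f$ and $K*\mathfrak f=0$.*

*Proof.* On the higher modes we take the Bessel heat kernel
$$\Theta_\perp=\frac{(rr')^{-h}}{2t}e^{-(r^2+r'^2)/4t}\sum_{j\ge2}I_{\nu_j}\Bigl(\frac{rr'}{2t}\Bigr)e_j(x/r)e_j(y/r').$$
For $rr'\le1$, its bound follows from $|I_\gamma(X)|\le|X/2|^\gamma e^{|X|}/\Gamma(\gamma+1)$. For $rr'\ge1$, replacing both radii by $\sqrt{rr'}$ only removes a factor $e^{-(r-r')^2/4t}$. So we may assume $r=r'\ge1$.

The heat kernel $H$ of $\Delta+1_{\{r>1/2\}}qU^{q-1}\mu$ has Gaussian bounds for bounded $t$ in sectors (cf. [D]). Let $\chi$ be a radial cutoff vanishing on $B_{1/2}$ and equal to $1$ outside $B_{3/4}$. Let $\Pi_\perp$ project onto the modes $j\ge2$. By Duhamel's formula, $\Theta_\perp-\Pi_\perp(\chi H)$ is generated by $\Pi_\perp[\Delta,\chi]H$. Hence it is $O(e^{-cr'^2})$ in $L^2$, and also pointwise on $r\ge1$ by local estimates. The $e_1$-component of $\chi H$ is $O(r^{1-n})$. This proves the bound for $\Theta_\perp$.

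For the first mode, let $I=\frac12(I_{i\omega}+I_{-i\omega})$. Take an integer $N>\nu+4$ and put
$$\Phi(X)=I(X)e^{-2X}\sum_{l<N}(2X)^l/l!.$$
Then $I-\Phi=O(X^N)$ at $0$, and $\Phi$ decays exponentially in sectors. The first-mode part of $\Theta$ is $(rr')^{-h}e_1\otimes e_1$ times the inverse Laplace transform of
$$I(\sqrt p\min(r,r'))\,K_{i\omega}(\sqrt p\max(r,r'))-\Phi(\sqrt p\,r)K_{i\omega}(\sqrt p\,r').$$
We define $K$ and $\Xi$ by their Laplace transforms
$$p^{-1}K_{i\omega}(\sqrt p\,r')\,r'^{-h}e_1\qquad\text{and}\qquad p^{-1}\bigl(p-\partial_r^2-r^{-1}\partial_r-\omega^2r^{-2}\bigr)\Phi(\sqrt p\,r).$$
Then (ii) holds by construction.

The remaining bounds and (4.5) follow by integrating over a sectorial contour in $|p|\ge1$. When $r\le1$, we first replace the displayed resolvent by $(I-\Phi)(\sqrt p\,r)K_{i\omega}(\sqrt p\,r')$. The difference is entire of order $1/2$ in $p$, so it contributes nothing.

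For (iii), cut off $v$ at a later time and take Laplace transforms. Each radial coefficient $Y$ is $o(1)$ at $0$ and has polynomial growth. For $j\ge2$ this determines $Y$. For $j=1$ we find, as $r\to0$,
$$Y=p\,\widehat{K*\mathfrak f}(p)\,I(\sqrt p\,r)+c(p)K_{i\omega}(\sqrt p\,r)+o(1).$$
The two Bessel functions are asymptotic to independent combinations of $r^{\pm i\omega}$. Hence both coefficients vanish, which proves (iii). ∎

## 5 Convergence to the singular solution

From now on $u$ is as in Theorem 1.1 or 1.2, and we assume that **its blow-up is of type II**.

**Lemma 5.1.** *We have $u\le C(r^{-m}+(T-t)^{-m/2})$.*

*Proof.* Otherwise, for $T_j\uparrow T$, the supremum of $u/(r^{-m}+(T_j-t)^{-m/2})$ over $t<T_j$ tends to infinity. Choose $(x_j,t_j)$ attaining at least half of it. If $d=1$, we can take $x_j$ on the boundary, because the denominator is supercaloric.

The scale $\ell_j=u(x_j,t_j)^{-1/m}$ is $o(\min(|x_j|,\sqrt{T_j-t_j}))$. Rescaling about $(x_j,t_j)$ therefore gives a positive bounded solution defined for all times.

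If $d=1$, this is a solution on a half plane, which does not exist by [Q2, Theorem 1]. If $d=2$, it is monotone in one coordinate. Its upper limit in that direction is a positive bounded entire solution on $\mathbb R^{n-1}\times\mathbb R$. This does not exist by [Q1], since $q$ is Sobolev subcritical in dimension $n-1$. ∎

Local estimates now give $|\nabla w|\le C(1+r^{-m-1})$. Since $2m+2<n$, energies pass to the limits below by dominated convergence.

**Lemma 5.2.** *We have $\|w(s)-U\|_\rho\le Ce^{-cs}$.*

*Proof. Step 1: $U$ is a limit point.* Choose $t_j\to T$ at which $(T-t)^{m/2}\|u(t)\|_\infty$ attains its running maximum and tends to infinity. Put $\ell_j=\|u(t_j)\|_\infty^{-1/m}$. By Lemma 5.1, the rescalings about $(0,t_j)$ by $\ell_j$ converge along a subsequence to a bounded solution $\bar u$ on $t\le0$, with $\bar u(\cdot,0)\not\equiv0$.

We have $E(\bar u;0,0+)=0$. If also $E(\bar u;0,1)=0$, then $\bar u$ would be self-similar with zero energy, and hence zero. Thus $E(\bar u;0,1)>0$. By monotonicity there is $c>0$ such that, for each $\theta>0$,
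$$E(u;t_j,\theta\sqrt{T-t_j})\ge c\quad\text{for large }j.$$
A subsequence of $w(-\log(T-t_j)+\cdot)$ converges to a stationary solution $W$ of (2.2). If $W$ were bounded, the limit of the left side would tend to $0$ with $\theta$. So $W=U$ by Proposition 3.2. In particular,
$$\mathcal E(s):=E[w(s)]-E[U]=\int_s^\infty\|w_s\|_\rho^2\ge0.$$

*Step 2: a one-sided Łojasiewicz inequality.* We claim that $\mathcal E\le C\|w_s\|_\rho^2$ whenever $z=w-U$ is small in $L^2_\rho$. Otherwise there is a sequence of times with $z\to0$ and $\|w_s\|_\rho^2=o(\mathcal E)$. Put
$$F=-w_s-\tfrac y2\cdot\nabla z-\tfrac m2z,\qquad N=\|z\|_{H^1_\rho(r>1/2)}+\|F\|_{L^2(B_1)}+\|w_s\|_\rho\to0.$$
Testing the equation with $z$ gives
$$2\mathcal E=-(w_s,z)_\rho-\int\mathcal C_0(z)\rho\,d\mu.$$
In $B_1$ we apply Lemma 4.1 with $\psi=0$. Outside $B_1$, the ratio $\mathcal N(z)/z$ is bounded and tends to zero locally. Moreover $H^1_\rho$ embeds compactly in $L^2(\rho\,d\mu)$.

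It follows first that $\mathcal E\le CN^2$, so $\|w_s\|_\rho=o(N)$. It then follows that
$$0\le2\mathcal E=-|a|^2/(2\kappa)+o(N^2).$$
Hence $a=o(N)$, and the nonlinear source is $o(N)$ by (4.2).

Any weak limit of $z/N$ thus has radial coefficients $Y$, bounded at $0$, which solve
$$Y''+\bigl(\tfrac1r-\tfrac r2\bigr)Y'-\nu_j^2r^{-2}Y+\tfrac\kappa2Y=0.$$
For $j=1$, (3.1) and Gronwall's inequality give $Y=0$. For $j\ge2$, the function $r^{\nu_j}$ is a positive eigenfunction of this operator with eigenvalue $(\kappa-\nu_j)/2<0$. So again $Y=0$.

Caccioppoli's inequality now gives $\|z\|_{H^1_\rho(r>R)}=o(N)$ for every $R>0$. With (4.1) we get $\|F\|_{L^2(B_1)}\le CRN+o(N)$. This contradicts the definition of $N$.

*Step 3.* Near $U$ we have $-\frac d{ds}\sqrt{\mathcal E}\ge c\|w_s\|_\rho$ and $\mathcal E'\le-c\mathcal E$. So the orbit stays near $U$ and converges exponentially. ∎

We translate time so that $T=0$, and write $\tau=-t$. Let $\Upsilon=1$ if $q$ is an integer, and $\Upsilon=e^{-\phi(r)}$ otherwise.

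**Proposition 5.1.** *After a fixed rescaling, there is $\delta_0>0$ such that for small $\tau$*
$$u\le Cr^{-m}\ \text{ in }B_2,\qquad|u-U|\le r^{\delta_0-m}\ \text{ for }\tau^{1/2+\delta_0}\le r\le2,\qquad u\le C\Upsilon\ \text{ for }r\ge1.$$
*If $q$ is not an integer, then also $u\ge c\Upsilon$.*

*Proof.* Interpolating Lemma 5.2 with the gradient bound gives $c_1>0$ such that
$$|w-U|\le e^{-c_1s}\quad\text{for }e^{-c_1s}\le|y|\le2c_1\sqrt s.\tag{5.1}$$
Rescale the time $-e^{-s}$ to $-1$, and let $|x_0|=R=c_1\sqrt s$. On $B_{R/2}(x_0)$ we have $u\le C|t|^{-m/2}$ and $u(\cdot,-1)\le CR^{-m}$.

Let $t_i=-4^{-i}$. Take balls about $x_0$ whose radii decrease from $R/2$ by the amounts $2^{-i/2}R/20$. Let $N_i$ be the supremum of $u(t_i)$ on the $i$-th ball, and put $\gamma_i=C2^{im}e^{-c2^iR^2}$.

By (2.3), $u\le C(N_i+\gamma_i)$ on an intermediate ball during $[t_i,t_{i+1}]$. As long as this bound is at most $1$, a second application of (2.3) gives
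$$N_{i+1}\le(1+C2^{-i})N_i+\gamma_i.$$
For large $R$, induction yields $u\le1$ on $B_{R/4}(x_0)\times[-1,0)$. Applying (2.3) to $u-U$, we obtain $|u-U|(x_0,t)\le Ce^{-cs}$ up to $t=0$. Together with (5.1) and Lemma 5.1, this proves the first two bounds.

By monotonicity, $u$ is bounded on $\operatorname{supp}\mu\setminus B_1$. Duhamel's formula and Gronwall's inequality then give $u\le C\Upsilon$ for $r\ge1$. The lower bound follows by comparison with the free heat flow. ∎

## 6 Comparison functions holomorphic in time

### 6.1 The core

Fix $0<\delta<\frac16\min(1,\delta_0,\kappa\delta_0)$ and a small $\tau_1>0$. Let $\chi$ be a radial cutoff with $1_{B_1}\le\chi\le1_{B_2}$. Let $\vartheta(t)$ be a smooth cutoff which vanishes for $t\le-2\tau_1$ and equals $1$ for $t\ge-\tau_1$. Outside $B_1$ we redefine
$$\mathcal N(z)=(\chi U+z)^q-\chi U^q-qU^{q-1}z.$$
Then $v=\vartheta(u-\chi U)$ satisfies $(\partial_t-\mathcal L)v=f\mu+g$, where
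$$f=\vartheta\mathcal N(u-\chi U),\qquad g=\vartheta[\Delta,\chi]U+\vartheta'(u-\chi U).$$
The function $g$ is independent of $t$ for $t>-\tau_1$, and we extend it accordingly. By Lemma 4.2,
$$v=\Theta*(f\mu+g),\qquad K*(f\mu+g)=0\qquad(t<0).\tag{6.1}$$

Let $X_\gamma$ be the sup-norm space with weight $r^{\gamma-m}$ in $B_1$ and $\Upsilon$ outside. Put $\|f\|_*=\int r^{-h}e^{-r}|f|\,d\mu$. Scaling and integration of Lemma 4.2(i) give the following for small $t\in\Sigma$:
$$\|\Theta(t)(f\mu)\|_{X_{l\delta}}\le C|t|^{-1+\delta/2}\|f\|_{X_{6\delta-d}}\qquad(l=4,5),\tag{6.2}$$
$$\bigl\|\min(r,1)^{3\delta-d}\,\Theta(t)(f\mu)\bigr\|_*\le C|t|^{-1+\delta}\|f\|_*,\tag{6.3}$$
$$\frac1{|\Omega_R|}\int_{\Omega_R}|\Theta(t)(f\mu)|\,dx\le CR^{-h-2}\min(1,R^2/|t|)^{1+\nu/2}\|f\|_*\qquad(R\le1),\tag{6.4}$$
$$\|\Theta(t)(f\mu)\|_{X_{4\delta}}\le C|t|^{-1-\kappa/2-2\delta}\|f\|_*\qquad\text{if }\operatorname{supp}f\subset\{r^2\le2|t|\}.\tag{6.5}$$
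The estimate (6.2) also applies to the volume source $g$.

The *core* is the set $\{r<1,\ |u-U|>r^{3\delta-m}\}$. It lies in $r<\tau^{1/2+\delta_0}$ and contains a punctured neighbourhood of $0$ at every time $t<0$. Let $f_c$ be the restriction of $f$ to the core. Then $f-f_c$ is bounded in $X_{6\delta-d}$. With $\alpha=2+\kappa+5\delta$, we have
$$0<\mathsf A(\sigma):=\int_{-\sigma}^0\|f_c\|_*\,dt\le C\min(\sigma,\tau_1)^{(\alpha+\delta)/2}.$$
Let $\varrho=\varrho(\sigma)$ be the largest root of $\mathsf A(\sigma+\varrho^2)=\varrho^\alpha$, and put $\mathsf M(\sigma)=\varrho^\alpha$. The function $\mathsf M$ is positive, nondecreasing and right-continuous. For small $\tau_1$ it satisfies
$$\mathsf A(\sigma)\le\mathsf M(\sigma)\le C\sigma^{(\alpha+\delta)/2}.\tag{6.6}$$

**Lemma 6.1.** *For small $\sigma$, the core at time $-\tau$ lies in $r^2\le\max(\varrho(\sigma)^2,2(\tau-\sigma))$.*

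*Proof.* This is clear if $\tau\ge2\sigma$. Suppose $\tau<2\sigma$ and a core point violates the bound. Its radius $r$ is small, and $\mathsf A(\tau+R^2)\le CR^\alpha$ for all $R\ge r$.

By (6.1), (6.2) and (6.4), the mean of $|v|$ on the backward cylinder of radius $r/2$ at this point is at most
$$Cr^{5\delta-m}+Cr^{-h-2}\sum_{l\ge0}2^{-l(2+\nu)}\mathsf A(\tau+4^lr^2)\le Cr^{5\delta-m}.$$
In that cylinder $v$ solves a linear equation with potential $O(r^{-d})\mu$. Local boundedness gives $|v|\le Cr^{5\delta-m}<r^{3\delta-m}$ at the point, a contradiction. ∎

### 6.2 Construction

Let $S_\sigma=\{t:t+\sigma\in\Sigma,\ |t+\sigma|<10\sigma_0\}$. For real $t<-\sigma$ we put $f^\sigma=f$, except that we delete $f_c$ on $(-\sigma-\varrho^2,-\sigma)$. On $S_\sigma$ we solve
$$\psi^\sigma=\Theta*(f^\sigma\mu+g),\qquad f^\sigma=\mathcal N(\psi^\sigma).\tag{6.7}$$
Time integrals follow the real axis up to $-\sigma$ and then a straight segment. We put
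$$G^\sigma=K*(f^\sigma\mu+g).$$
This scalar function measures the failure of $\psi^\sigma$ to solve the equation.

**Lemma 6.2.** *If $\sigma_0$ is small and $\sigma\le\sigma_0$, then (6.7) has a holomorphic solution $\psi^\sigma:S_\sigma\to X_{4\delta}$, real for real $t$. Both $\psi^\sigma$ and $G^\sigma$ are bounded uniformly in $\sigma$. Moreover,*
$$\int_{-\sigma}^0\|f-f^\sigma-f_c\|_*\,dt\le C\sigma^\delta\mathsf M(\sigma),\tag{6.8}$$
$$|G^\sigma(t)|\le C\mathsf M(\sigma)\quad(t<0),\qquad|G^\sigma-G^{\sigma'}|\le C\mathsf M(\sigma)\ \text{ on }S_\sigma\cap S_{\sigma'}\quad(\sigma'<\sigma).\tag{6.9}$$

*Proof.* Consider the part of $f_c$ retained in $f^\sigma$. Divide it into blocks with $\tau-\sigma\sim R^2$, where $R\ge\varrho$ is dyadic. By Lemma 6.1 and (6.5), each block contributes at most $CR^{-2-\kappa-4\delta}R^\alpha=CR^\delta$ in $X_{4\delta}$.

Together with (6.2), this shows that recent times contribute uniformly little to the known terms of (6.7). The contribution of the remaining times is continuous in $t$. Hence the known terms converge in $X_{4\delta}$ to $v(0-)$ as $\sigma_0\to0$, uniformly on $S_\sigma$.

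By Proposition 5.1, $\chi U+v(0-)\ge cU$ in $B_1$. If $q$ is not an integer, it is also at least $c\Upsilon$ outside $B_1$. Therefore $\mathcal N$ is holomorphic and Lipschitz from a complex ball about $v(0-)$ in $X_{4\delta}$ into $X_{6\delta-d}$. By (6.2), the equation (6.7) is solved by contraction.

Off the core we have $|f-f^\sigma|\le C\min(r,1)^{3\delta-d}|v-\psi^\sigma|$. On the core $f_c\asymp U^{q-2}v^2$, so $|f^\sigma|\le Cr^{2\delta}f_c$ there. Since $v-\psi^\sigma=\Theta*((f-f^\sigma)\mu)$, (6.3) and absorption give (6.8). They also give
$$\int_{-\infty}^0\|f-f^\sigma\|_*\,dt\le C\mathsf M(\sigma).\tag{6.10}$$
Apply the same argument to $f^\sigma-f^{\sigma'}$ along the segment from $-\sigma'$ to $t$. It bounds the integral of $\|f^\sigma-f^{\sigma'}\|_*$ over the whole path by $C\mathsf M(\sigma)$. Now (6.9) follows from (6.1) and $|K|\le Cr^{-h}e^{-r}$. ∎

### 6.3 Choice of scales

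Define $k$ by $1+k=\liminf_{\sigma\to0}\log\mathsf M(\sigma)/\log\sigma$. By (6.6), $\kappa/2<k\le\infty$. We choose $\sigma_j\to0$, $\epsilon_j\to0$ and $K_j$ such that
$$\mathsf M(\sigma)\le\mathsf M_j(\sigma):=2\mathsf M(\sigma_j)(\sigma/\sigma_j)^{K_j}\cosh\bigl(\epsilon_j\log(\sigma/\sigma_j)\bigr)\qquad(\sigma\le\sigma_0).\tag{6.11}$$

*Case I: $k<\infty$.* We take $K_j=1+k$ and $L_j=1$, and select Pólya peaks. The function $\Psi(s)=\log\mathsf M(e^{-s})+(1+k)s$ satisfies $\limsup\Psi(s)/s=0$. Given $\epsilon_j>0$, choose a very large $s_j$ with $\Psi(s_j)\ge-\epsilon_js_j/10$. A maximum point of $\Psi(s)-\epsilon_j|s-s_j|$ then exceeds $s_j/2$. We call this point $-\log\sigma_j$.

*Case II: $k=\infty$.* We take $K_j=L_j=j$ and $\epsilon_j=0$, and let $\sigma_j$ maximize $\sigma^{-j}\mathsf M(\sigma)$. Since $\mathsf M>0$, we have $\sigma_j\to0$. If $\varrho(\sigma_j)>1/j$ for all large $j$, maximality would give $\log(\sigma_j/\sigma_{2j})\le Cj^{-1}\log j$. Summing over powers of $2$ contradicts $\sigma_j\to0$. We pass to a subsequence with $\varrho(\sigma_j)\le1/j$. Note that $\varrho(\sigma)=o(\sigma)$ in this case.

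In both cases,
$$\varrho(\sigma_j)^2=o(\sigma_j/L_j).\tag{6.12}$$

The next proposition carries the smallness of $G^\sigma$ from real to complex times. Its proof uses a pseudoanalytic extension in the spirit of Dyn'kin [Dy].

**Proposition 6.1.** *Let $D_\sigma=\{-\tau:|\tau|e^{2\epsilon|\arg\tau|}<\sigma\}$, where $|\arg\tau|\le\pi$. Then $|G^\sigma|\le C\mathsf M_j(\sigma)$ on $D_\sigma$, with $C$ independent of $\sigma\le\sigma_0$ and of large $j$.*

*Proof.* Put $G^\sigma=0$ for $\sigma>\sigma_0$. Since $\mathsf M(\sigma_0)>0$, (6.9) holds for all $\sigma$ with $\mathsf M_j$ in place of $\mathsf M$.

Write $\tau=e^\zeta$ with $0\le\operatorname{Im}\zeta\le2\pi$, and let $\Lambda=\log|\tau|+\epsilon|\arg\tau|$. If $e^\Lambda<\sigma\le\sigma_0$, then $-\tau\in S_\sigma$. Take $\varphi\in C_c^\infty(-2,0)$ whose integer translates sum to $1$, and put
$$\mathbf G(\zeta)=\sum_{l\in\mathbb Z}\varphi(K_j\Lambda-l)\,G^{\exp(l/K_j)}(-e^\zeta).$$
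By (6.9), $|\bar\partial\mathbf G|\le CK_j\mathsf M_j(e^\Lambda)$ in the strip. On both boundary lines $\tau$ is positive, so $|\mathbf G|\le C\mathsf M_j(|\tau|)$ there.

The formula in (6.11) defines a holomorphic function $\mathsf M_j(e^\zeta)$ whose modulus is comparable to $\mathsf M_j(|\tau|)$. Hence
$$H=\mathbf G\,e^{2i\epsilon K_j\zeta}/\mathsf M_j(e^\zeta)$$
is uniformly bounded on the boundary and satisfies $|\bar\partial H|\le CK_je^{-\epsilon K_j\operatorname{Im}\zeta}$. It vanishes for large $\operatorname{Re}\zeta$.

Multiply $H$ by $\exp(-\varepsilon e^{-(\zeta-i\pi)/4})$. This factor has modulus at most $1$ and forces decay as $\operatorname{Re}\zeta\to-\infty$. At a point with $y=\operatorname{Im}\zeta\in(0,\pi]$, apply the Cauchy–Pompeiu formula with the kernel
$$\frac1{\zeta'-\zeta}-\frac1{\zeta'-\bar\zeta}.$$
The second pole is outside the strip. The $L^1$ norm of this kernel on the line $\operatorname{Im}\zeta'=y'$ is at most $C(1+\log^+(y/|y-y'|))$. So the boundary integrals and the area integral are bounded independently of $K_j$ and $\varepsilon$. Letting $\varepsilon\to0$ gives $|H(\zeta)|\le C$.

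If $-\tau\in D_\sigma$, it follows that $|\mathbf G|\le C\mathsf M_j(\sigma)$. Also $|G^\sigma-\mathbf G|\le C\mathsf M_j(\sigma)$ by (6.9). The other half of $D_\sigma$ follows by conjugation. ∎

## 7 Estimates of the amplitude

We define the normalized amplitude of the core by
$$a_j(s)=\frac{\sigma_j}{L_j\mathsf M(\sigma_j)}\;a\bigl[f_c(-\sigma_je^{-s/L_j})\mu\bigr].$$
Put $k_*=k$ in Case I and $k_*=1$ in Case II.

**Proposition 7.1.** *A subsequence of $a_j$ converges in $L^1_{\rm loc}(\mathbb R)$ to a function $a_\infty\not\equiv0$. There is a constant $c$ with $|c|=1$ such that*
$$a_\infty=c\,|a_\infty|^{1-i\omega/\kappa}\quad\text{a.e.},\qquad\|a_\infty\|_{H^{1/2}(s,s+1)}\le Ce^{-k_*s}\quad(s\in\mathbb R).$$

*Proof.* Fix $s_0\in\mathbb R$ and put
$$\sigma=\sigma_je^{-s_0/L_j},\qquad\ell^2=\sigma/L_j,\qquad A=\ell^{-2-\kappa}\mathsf M_j(\sigma).$$
By (6.11) and (6.12), $\varrho(\sigma)=o(\ell)$ and $A\to0$. Constants below do not depend on $s_0$ once $j$ is large.

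*Step 1: bounds away from the origin.* Rescale about $(0,-\sigma)$ by $\ell$. Denote the rescaled $\psi^\sigma$ and $v-\psi^\sigma$ by $\psi$ and $z$. By Lemma 4.2(ii),
$$z_t-\mathcal Lz=\mathcal N_\psi(z)\mu+\mathsf d,$$
where $\mathsf d$ is the rescaling of $r^{-h}e_1\partial_t^2(\Xi*G^\sigma)$. The kernel $\Xi(r,\cdot)$ is integrable along our paths, uniformly in $r$. Proposition 6.1, Lemma 6.2 and Cauchy's estimates therefore give
$$|\mathsf d|\le CAr^{-h},\qquad|\psi|+|\psi_t|\le C\ell^{4\delta}r^{4\delta-m}\qquad\text{in }B_2\times(\tfrac18,\tfrac78).$$
By (6.4), (6.10) and local parabolic estimates,
$$[z(t)]_R\le CAR^{-2}\qquad(R\le1,\ \tfrac14<t<\tfrac34).\tag{7.1}$$

*Step 2: dissipation.* Take a radial cutoff $1_{B_{1/2}}\le\eta\le1_{B_1}$. Put $X=A+\|\eta z_t\|_{L^2}$ and $M=\sup_{R\le1}[z]_R$. Lemma 4.1, rescaled to $B_R$, and (7.1) give $M\le C(AR^{-2}+RX)$ for $R\le1/2$. Optimizing in $R$, we get
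$$M\le CA^{1/3}X^{2/3}.$$
Consider the local energy
$$\mathcal E(t)=\frac12\int\eta^2|\nabla z|^2dx-\int\eta^2\Bigl(\frac q2U^{q-1}z^2+\mathcal F_\psi(z)\Bigr)d\mu.$$
It is differentiable, because Caccioppoli's inequality makes $\psi$ holomorphic with values in $H^1(B_1)$. Testing the equation with $\eta^2z$ and using (4.1), we obtain
$$|\mathcal E|\le CM(M+X)\le CA^{1/3}X^{5/3}.$$
Next we test with $\eta^2z_t$. Since $|\psi_t\,\partial_\psi\mathcal F_\psi(z)|\le Cr^{4\delta-d}z^2$, we get
$$\mathcal E'\le-\tfrac12\|\eta z_t\|_{L^2}^2+CA^2+CM^2\le-cX^2+CA^2.$$
Multiply by the sixth power of a time cutoff, integrate by parts, and use Young's inequality. This gives
$$\int_{1/3}^{2/3}X^2\,dt\le CA^2.\tag{7.2}$$

*Step 3: compactness and regularity.* Apply Lemma 4.1 on $B_{1/2}$ at each time, with $F=\mathsf d-z_t$. The set where $X>\sqrt A$ has measure $O(A)$. So by (4.1) and (7.2), the errors $o(N)$ in (4.2) are $o(A)$ in $L^1(dt)$.

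Let $r^{-h}Y$ be the $e_1$-component of $z$. Choose $\varphi\in C_c^\infty(\frac12,1)$ with $\int\varphi\,dr/r=1$, and put
$$\tilde a(R,t)=-\frac1A\int\varphi(r/R)\,r^{-i\omega}(rY_r+i\omega Y)\frac{dr}r\qquad(R<\tfrac12).$$
Integration by parts in $r$ gives $|\tilde a_t|\le C(AR)^{-1}\|z_t\|_{L^2(\Omega_R)}$. By (3.1) and (4.2), $|\tilde a_R|\le CA^{-1}\|F\|_{L^2(\Omega_R)}$ up to a term which tends to zero in $L^1_{\rm loc}$. For the same reason,
$$\bigl\|\tilde a(R,\cdot)-A^{-1}a[1_{B_{1/2}}\mathcal N_\psi(z)\mu]\bigr\|_{L^1(dt)}\le CR+o(1).$$
Thus the normalized amplitudes are precompact in $L^1(dt)$.

By (7.2), every limit of $\tilde a$ satisfies
$$\iint\bigl(R|\tilde a|^2+R|\tilde a_t|^2+R^{-1}|\tilde a_R|^2\bigr)\,dR\,dt\le C.$$
This is an $H^1$ bound in the variables $(R^2,t)$. The limiting amplitude is the trace at $R=0$, so it is bounded in $H^{1/2}$.

By (6.8), replacing $\mathcal N_\psi(z)$ by the rescaled $f_c$ does not change this limit. Varying $s_0$ gives the convergence of $a_j$ and the stated bound. Positive multiples of $\mathcal S$ are rotations of $\mathcal S$. Hence (4.2) gives the formula for $a_\infty$.

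*Step 4: nonvanishing.* We have $\mathsf A(\sigma_j+\varrho(\sigma_j)^2)=\mathsf M(\sigma_j)$, while $\mathsf A(\sigma_je^{-3/L_j})\le\frac12\mathsf M(\sigma_j)$ by (6.11). By (6.12), the core therefore has mass at least $\frac12\mathsf M(\sigma_j)$ on $-1<s<3$. Then (4.2) gives $\int_{-1}^3|a_\infty|\,ds>0$. ∎

## 8 Proof of the theorems

Define
$$b=e^{ks-i\omega s/2}a_\infty,\qquad\beta=\omega\Bigl(\frac k\kappa-\frac12\Bigr)\qquad\text{in Case I},$$
$$b=e^sa_\infty,\qquad\beta=\frac\omega\kappa\qquad\text{in Case II}.$$
Then $\beta>0$. By Proposition 7.1, $b\not\equiv0$ is uniformly locally in $H^{1/2}$, and
$$b=c\,e^{i\beta s}|b|^{1-i\omega/\kappa}.\tag{8.1}$$
We write $\hat b(\eta)=\int e^{-i\eta s}b\,ds$, in the sense of distributions.

**Lemma 8.1.** *On $\eta>\beta/4$ we have $\hat b=\mathfrak m\,\widehat{\bar b}$. Here $\mathfrak m$ is smooth with bounded derivatives, and $|\mathfrak m|\le\theta<1$.*

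*Proof.* Fix $s_0$ and take $\sigma$ as in Section 7. By (6.1), $G^\sigma=-K*((f-f^\sigma)\mu)$ for $t<0$. The contribution of the times before $-\sigma$ is holomorphic in $S_\sigma$ and is $O(\mathsf M(\sigma))$. Subtract it, divide by $\mathsf M(\sigma_j)$, and let $j\to\infty$.

By Proposition 6.1, a subsequence has a holomorphic limit $G$. On the real axis we compute $G$ from (6.8) and (4.5). The error in (4.5) disappears in $L^1_{\rm loc}$, because the core lies in $r\le\varrho(\sigma)=o(\ell)$. Below, $c_1\ne0$ is a limit of $-c_0(\sigma_j/L_j)^{i\omega/2}$. It is independent of $s_0$.

*Case II.* We obtain
$$G(s)=\operatorname{Re}\Bigl(c_1\int_{s_0}^s(s-s')^{i\omega/2}a_\infty(s')\,ds'\Bigr)\qquad(s>s_0).$$
This function is holomorphic and bounded by $Ce^{-s_0}$ in the sector $\operatorname{Re}(s-s_0)>2\epsilon|\operatorname{Im}s|$.

Its Laplace transform is a nonzero constant multiple of
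$$p^{-1-i\omega/2}\Bigl(\int_{s_0}^\infty e^{-ps}a_\infty\,ds-c_2\,p^{i\omega}\int_{s_0}^\infty e^{-ps}\bar a_\infty\,ds\Bigr),\qquad|c_2|=1.$$
The two integrals converge for $\operatorname{Re}p>-1$. By rotating the ray of integration, the Laplace transform of $G$ continues to $|\arg p|<\pi-\arctan2\epsilon$. There it equals $e^{-(1+p)s_0}$ times a holomorphic function which is locally bounded uniformly in $s_0$.

We take boundary values at $p=-1+i\eta$ with $\eta>\beta/4\ge2\epsilon$, and put $\mathfrak m=c_2p^{i\omega}$. Then $|\mathfrak m|=e^{-\omega\arg p}\le e^{-\pi\omega/2}$.

*Case I.* In the variable $\tau=e^{-s}$, with $\tau_0=e^{-s_0}$, we obtain
$$G(\tau)=\operatorname{Re}\Bigl(c_1\int_\tau^{\tau_0}(\tau'-\tau)^{i\omega/2}a_\infty\,d\tau'\Bigr).$$
This function is holomorphic in $|\tau|<\tau_0/2$. It is bounded by $C\tau_0^{1+k}$ on that disc and on $(0,\tau_0)$.

By the Beta integral, $\int_0^{\tau_0}\tau^{p-2}G\,d\tau$ is, for $\operatorname{Re}p>1$, a nonzero constant multiple of
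$$\frac{\Gamma(p-1)}{\Gamma(p+\frac{i\omega}2)}\Bigl(\int_{s_0}^\infty e^{-(p+k)s}b\,ds-c_2\frac{\Gamma(p+\frac{i\omega}2)}{\Gamma(p-\frac{i\omega}2)}\int_{s_0}^\infty e^{-(p+k)s}\bar b\,ds\Bigr),\qquad|c_2|=1.$$
Expanding $G$ at $0$ continues the transform to $\operatorname{Im}p>0$. There it equals $e^{-(k+p)s_0}$ times a holomorphic function which is locally bounded uniformly in $s_0$.

We take $p=-k+i\eta$, and let $\mathfrak m=c_2\Gamma(p+\frac{i\omega}2)/\Gamma(p-\frac{i\omega}2)$. The modulus $|\Gamma(x+iy)|$ decreases strictly in $|y|$, so $|\mathfrak m|<1$ for $\eta>0$. Stirling's formula gives $|\mathfrak m|\to e^{-\pi\omega/2}$ as $\eta\to\infty$, and it bounds the derivatives.

In both cases we have shown that, on $\eta>\beta/4$,
$$\widehat{1_{s>s_0}b}-\mathfrak m\,\widehat{1_{s>s_0}\bar b}=e^{-i\eta s_0}R_{s_0}(\eta),$$
where $R_{s_0}$ is bounded in $C^1_{\rm loc}$. The right side tends weakly to zero as $s_0\to-\infty$. ∎

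**Proof of Theorems 1.1 and 1.2.** Let $\chi_R=(1+s^2/R^2)^{-1}$ and $b_R=\chi_Rb\in H^{1/2}(\mathbb R)$. Put
$$Y=\|b_R\|_{L^2}^2,\qquad X_\pm=\frac1{2\pi}\int_{\pm\eta>0}|\eta|\,|\hat b_R|^2d\eta.$$

If $|b|$ is smooth, (8.1) gives $\operatorname{Im}(\bar bb')=\beta|b|^2-\frac\omega{2\kappa}(|b|^2)'$. Therefore
$$X_+-X_-=\int\Bigl(\beta\chi_R^2+\frac\omega\kappa\chi_R\chi_R'\Bigr)|b|^2ds\ge\Bigl(\beta-\frac CR\Bigr)Y.\tag{8.2}$$
The general case follows by mollifying $|b|$. Indeed, the map $x\mapsto x^{1-i\omega/\kappa}$ is Lipschitz on $[0,\infty)$, so composition with it is continuous in $H^{1/2}$.

Next take a smooth function $0\le\varphi\le1$ which vanishes for $\eta\le\beta/3$ and equals $1$ for $\eta\ge\beta/2$. By Lemma 8.1, $\varphi(D)b=(\varphi\mathfrak m)(D)\bar b$. For either of these Fourier multipliers $S$,
$$\chi_RS\chi_R^{-1}-S=R^{-2}\chi_R\bigl(2s[S,s]+[[S,s],s]\bigr).$$
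The commutators are multipliers with bounded symbols. So this operator has norm $O(1/R)$ on $H^{1/2}$. Since $|\widehat{\bar b_R}(\eta)|=|\hat b_R(-\eta)|$, we obtain
$$X_+\le\frac\beta2Y+\theta^2X_-+\frac CR(X_++X_-+Y).\tag{8.3}$$

For large $R$, (8.2) and (8.3) give
$$(1-\theta^2)X_-+\frac\beta2Y\le\frac CR(X_-+Y).$$
Hence $b\equiv0$, which contradicts Proposition 7.1. The blow-up is therefore of type I. ∎

## A Appendix

**Lemma A.1.** *Let $d=1$ and let $Q\in\mathcal Q$ be bounded. Then $\xi^{2m}Q(\xi,0)$ is increasing.*

*Proof.* We work in the quadrant $\xi,x_n>0$. Here $\nabla$ and $\operatorname{div}$ are two-dimensional, and the subscript $n$ denotes $\partial_{x_n}$. Let $P=qQ(\xi,0)^{q-1}$ and $F=-Q_\xi/\xi$. Then
$$F_{\xi\xi}+\frac n\xi F_\xi+F_{nn}=0,\qquad F_n=-PF\quad\text{on }x_n=0.$$
Thus $F$ is harmonic in dimension $n+2$. By the strong maximum principle and Hopf's lemma, it is positive on the closed quadrant. The same holds for $U$ away from $0$, since $U$ is a limit of rescalings of $Q$. Put $J=\xi^nF^2$ and $Z=F_n/F$.

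*Step 1: $Z_\xi\ge0$.* We have $\operatorname{div}(J\nabla Z)=0$ and $(\log J)_n=2Z$. Differentiating the first equation in $\xi$ and using the second, we find that $Y=JZ_\xi$ solves
$$\operatorname{div}(J^{-1}\nabla Y)=0.$$
Moreover $Y=0$ on $\xi=0$, and $Y=-JP'\ge0$ on $x_n=0$. By the maximum principle, it is enough to show that $\liminf Y\ge0$ at infinity. There $Y=O(r^{2\kappa-4})$, which settles the case $\kappa<2$.

Let $\kappa\ge2$. For $U$ we have $J=r^{2\kappa-2}J_0(\theta)$ and $Y=r^{2\kappa-4}Y_0(\theta)$, where $\theta$ is the angle from the axis. The equation becomes
$$(Y_0'/J_0)'=4(\kappa-2)Y_0/J_0,\qquad J_0\asymp\theta^n,\quad Y_0=O(\theta^{n+1}).$$
Integration from $0$ shows that $Y_0$ has the sign of $\lim_{\theta\to0}Y_0'/J_0$. Since $Y_0(\pi/2)>0$, we get $Y_0\ge c\theta^{n+1}$. Thus $Z_\xi/\xi>0$ for $U$ on the closed half sphere. By Lemma 3.1, the same holds for $Q$ at large $r$.

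*Step 2.* Put $\Phi=r^2+2(mQ+x\cdot\nabla Q)/F$. A direct computation gives
$$\operatorname{div}(J\nabla\Phi)=4\kappa J,\qquad\Phi_n=0\ \text{ on }x_n=0,\qquad\Phi_\xi=0\ \text{ on }\xi=0.$$
By Lemma 3.1, $\Phi=r^2+O(r^{2-\kappa})$ with derivatives. So both components of $A=\nabla\Phi$ are nonnegative for large $r$. Write $A=A^+-A^-$ componentwise. Then $A^-$ has bounded support.

We use a maximum principle for one-forms, as in Helffer–Sjöstrand [HS]. For fields tangent to the sides, one of which has bounded support, integration by parts gives
$$\mathcal B(A,B):=\int J\Bigl(\operatorname{curl}A\operatorname{curl}B+\frac{\operatorname{div}(JA)\operatorname{div}(JB)}{J^2}\Bigr)=\int J\bigl(\nabla A:\nabla B-D^2\log J\,(A,B)\bigr).$$
The first expression gives $\mathcal B(A,A^-)=4\kappa\int\operatorname{div}(JA^-)=0$. The second expression and Step 1 then give
$$\mathcal B(A^-,A^-)=\mathcal B(A^+,A^-)=-2\int JZ_\xi\,(A_1^+A_2^-+A_2^+A_1^-)\le0.$$
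Hence $A^-$ is a gradient and $\operatorname{div}(JA^-)=0$. It follows that $\int J|A^-|^2=0$.

Therefore $\Phi\ge\Phi(0)>0$. On $x_n=0$ we have $\Phi F=2mQ+\xi Q_\xi$, which proves the lemma. ∎

## References

[BV] M.-F. Bidaut-Véron, L. Véron, Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations, Invent. Math. 106 (1991).

[CF] M. Chlebík, M. Fila, On the blow-up rate for the heat equation with a nonlinear boundary condition, Math. Methods Appl. Sci. 23 (2000).

[CS] X. Cabré, Y. Sire, Nonlinear equations for fractional Laplacians I, Ann. Inst. H. Poincaré Anal. Non Linéaire 31 (2014).

[D] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge Univ. Press, 1989.

[DMW] M. del Pino, M. Musso, J. Wei, Geometry driven type II higher dimensional blow-up for the critical heat equation, arXiv:1710.11461.

[DMWZ] M. del Pino, M. Musso, J. Wei, Y. Zhou, Collapsing-tube type II blow-up for the energy-supercritical heat equation, arXiv:2607.16733.

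[Dy] E. M. Dyn'kin, The pseudoanalytic extension, J. Anal. Math. 60 (1993).

[FLS] R. Frank, E. Lenzmann, L. Silvestre, Uniqueness of radial solutions for the fractional Laplacian, Comm. Pure Appl. Math. 69 (2016).

[FM] A. Friedman, B. McLeod, Blow-up of positive solutions of semilinear heat equations, Indiana Univ. Math. J. 34 (1985).

[GK] Y. Giga, R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, Comm. Pure Appl. Math. 38 (1985).

[H1] J. Harada, Non self-similar blow-up solutions to the heat equation with nonlinear boundary conditions, arXiv:1303.5521.

[H2] J. Harada, Positive solutions to the Laplace equation with nonlinear boundary conditions on the half space, Calc. Var. Partial Differential Equations 50 (2014).

[HS] B. Helffer, J. Sjöstrand, On the correlation for Kac-like models in the convex case, J. Stat. Phys. 74 (1994).

[HV] M. A. Herrero, J. J. L. Velázquez, Explosion de solutions d'équations paraboliques semilinéaires supercritiques, C. R. Acad. Sci. Paris 319 (1994).

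[Mi] N. Mizoguchi, Nonexistence of type II blowup solution for a semilinear heat equation, J. Differential Equations 250 (2011).

[MM] H. Matano, F. Merle, On nonexistence of type II blowup for a supercritical nonlinear heat equation, Comm. Pure Appl. Math. 57 (2004).

[Q1] P. Quittner, Optimal Liouville theorems for superlinear parabolic problems, Duke Math. J. 170 (2021).

[Q2] P. Quittner, An optimal Liouville theorem for the linear heat equation with a nonlinear boundary condition, arXiv:2009.13923.

[QS] P. Quittner, Ph. Souplet, Oscillatory blow-up and gradient estimates for semilinear heat equations, arXiv:2608.14257.

[Z] H. Zou, Symmetry of positive solutions of $\Delta u+u^p=0$ in $\mathbb R^n$, J. Differential Equations 120 (1995).
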